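\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title{Zero-Delay Lossy Coding of Stable and Unstable Linear Markov Sources: Global Optimality of Stationary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixed-rate zero-delay coding of a source $X_{t+1}=AX_t+W_t$ in $\R^d$ is considered under the long-run mean squared error. Optimal deterministic stationary policies were previously known to exist within the class of quantizers with convex cells, for a contraction $A$ and a positive Lipschitz noise density. We prove the existence of a deterministic stationary policy that is optimal among all zero-delay codes. If the initial state is known, this needs no assumption on $A$, the noise, or the rate. For random initial states it holds for every stable $A$ under second moment conditions alone. It also holds for arbitrary $A$ at every rate above the data-rate threshold, given moments of some order above two and noise with a density. In both cases the distortion of this policy and the least distortion achievable over a horizon $T$ are within $O(1/T)$ of the infinite horizon optimum, and this order is exact. Convex cells are shown to increase the optimal distortion by an arbitrarily large factor in some cases.
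\end{abstract}

\begin{IEEEkeywords}
Quantization, zero-delay coding, unstable sources, average cost optimality
\end{IEEEkeywords}

\section{Introduction}

A sensor that feeds an estimator or a controller cannot wait for a block of samples before it transmits. We study the best fixed-rate codes for this situation when the source is
\begin{equation}\label{source}
X_{t+1}=AX_t+W_t,\qquad t\ge0.
\end{equation}
Here $A$ is a real $d\times d$ matrix, $X_0\sim\pi_0$, and the $W_t$ are i.i.d.\ and independent of $X_0$.

At time $t$ the encoder chooses a symbol $q_t\in\M=\{1,\dots,M\}$ on the basis of $X_{[0,t]}=(X_0,\dots,X_t)$ and $q_{[0,t-1]}$, possibly with private randomization. The set of all such coding policies is ${\bf\Pi}_A$. The decoder receives $q_t$ without error and outputs $U_t=\gamma_t(q_{[0,t]})\in\R^d$. With the best decoder for the policy $\Pi$, put
\[
D_T(\pi_0,\Pi)=\sum_{t=0}^{T-1}\E\|X_t-U_t\|^2,\qquad
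D_T(\pi_0)=\inf_{\Pi\in{\bf\Pi}_A}D_T(\pi_0,\Pi).
\]
The infinite horizon problem is to minimize
\[
J(\pi_0,\Pi)=\limsup_{T\to\infty}\frac1T D_T(\pi_0,\Pi).
\]

\subsection{Brief literature review and contributions}

A quantizer is a Borel map $Q:\R^d\to\M$, and its cells are the sets $Q^{-1}(i)$. Let $\pi_t$ be the conditional law of $X_t$ given $q_{[0,t-1]}$. Over a finite horizon nothing is lost by using policies of the form $q_t=Q_t(X_t)$ with $Q_t=\hat\eta_t(\pi_t)$. This follows from the structural theorems of Witsenhausen \cite{Wit} and Walrand and Varaiya \cite{WV}, extended to $\R^d$ in \cite{Yuk13}. We write ${\bf\Pi}_{WS}$ for the deterministic stationary policies of this form, those with $\hat\eta_t=\hat\eta$ for all $t$. For a given $\pi_0$, each $\pi_t$ takes finitely many values, so any map $\hat\eta$ defines a Borel encoder.

The average cost problem was cast as a stochastic control problem by Borkar, Mitter, and Tatikonda \cite{BMT}, who used nearest neighbor quantizers. More recent work concerns learning and sliding window approximations for finite alphabets \cite{CLY,CAY} and joint coding and control \cite{HCY}. The discussion of continuous sources in \cite{HCY} again assumes convex cells.

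For unstable $A$ the relevant quantity is
\[
\Lambda(A)=\prod_{i=1}^d\max(1,|\lambda_i|),
\]
where the $\lambda_i$ are the eigenvalues of $A$. Nair and Evans \cite{NE} identified $\log\Lambda(A)$ as the rate threshold for mean square stability. Fixed-rate stabilizing schemes are given in \cite{Yuk10,KPRS}. These results show when the distortion can be kept finite, but they do not address its minimization.

\medskip
\noindent\textit{Contributions:}

We find a policy in ${\bf\Pi}_{WS}$ that is optimal in all of ${\bf\Pi}_A$, for stable and unstable sources, and we show that the finite horizon optimum converges at rate $1/T$. The closest earlier results are the following.
\begin{itemize}
\item Linder and Y\"uksel \cite{LY} obtain a globally optimal but nonstationary policy for a source started from an invariant law. Their stationary policies use convex cells and shared randomness. They conjecture that convex cells entail a loss \cite[Remark 2]{LY}, as they do in multiresolution quantization \cite{Ant}. Proposition~\ref{convex} confirms this.
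\item Wood, Linder, and Y\"uksel \cite{WLY} prove global optimality of a stationary policy, with rate $O(1/T)$, for irreducible aperiodic sources on a finite alphabet.
\item Ghomi, Linder, and Y\"uksel \cite{GLY} treat \eqref{source} with $\|A\|<1$ and a positive, bounded, Lipschitz noise density. They obtain a stationary policy that is optimal among policies with convex cells, and show that its distortion converges at rate $O(1/T)$. Theorem~\ref{main} replaces this restricted optimum by the global one, and covers every stable $A$ with no density assumption. It also covers unstable sources down to the rate threshold.
\end{itemize}

Several of our tools are known. Concavity of value functions in the conditional law goes back to \AA str\"om \cite{Ast}, and extreme points were used for one-stage quantization in \cite{YL}. The passage to the average cost follows Sch\"al \cite{Sch} and Feinberg, Kasyanov, and Zadoianchuk \cite{FKZ}. Coding a second source driven by the same noise is an idea of \cite{GLY}, and periodic restarts appear in \cite{LY,WLY}. Lemma~\ref{zoom} combines adaptive quantization in the manner of \cite{NE} with a splitting argument in the manner of \cite{Num}. The main new work is the finite horizon lower bound for unstable sources.

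Section II describes codes as trees of measures. Section III states and proves the main results. Appendix A proves three lemmas on unstable sources, and Appendix B contains the counterexamples.

\section{Preliminaries and Some Supporting Results}

Let $\Z$ be the space of finite nonnegative Borel measures on $\R^d$, with the metrizable topology of weak convergence. Write $|\mu|$ for the mass of $\mu$. Let $P$ be the transition kernel of \eqref{source}. The map $\mu\mapsto\mu P$ is linear and continuous. Define
\[
c_p(\mu)=\inf_{z\in\R^d}\int\|x-z\|^p\mu(dx),\qquad c=c_2 .
\]
A function $F:\Z\to[0,\infty]$ is \emph{homogeneous} if $F(r\mu)=rF(\mu)$ for $r\ge0$, and \emph{superadditive} if $F(\mu+\nu)\ge F(\mu)+F(\nu)$. A superadditive function is monotone. The function $c$ has both properties. It is also lower semicontinuous, because $2|\mu|c(\mu)=\iint\|x-y\|^2\mu(dx)\mu(dy)$.

We use the word \emph{code} in a wide sense. We require a filtration $\{\F_t\}$ such that $X_t$ and $q_t$ are $\F_t$-measurable and $W_t$ is independent of $\F_t$, and we require $U_t=\gamma_t(q_{[0,t]})$. In a code for $\mu\in\Z$, all probabilities and expectations are those for $X_0\sim\mu/|\mu|$, multiplied by $|\mu|$.

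A \emph{split} of $\mu$ is an $M$-tuple in $\Z$ with sum $\mu$. A code for $\mu$ determines the tree of measures
\[
\mu_v(dx)=\Pr(X_t\in dx,\ q_{[0,t]}=v),\qquad v\in\M^{t+1}.
\]
Here $(\mu_i)_{i\in\M}$ is a split of $\mu$, and $(\mu_{vi})_{i\in\M}$ is a split of $\mu_vP$. The least distortion a decoder can achieve at time $t$ is $\sum_{v\in\M^{t+1}}c(\mu_v)$.

Conversely, any tree of splits is produced by a \emph{kernel code}, which after the word $v$ sends $i$ with probability $\frac{d\mu_{vi}}{d(\mu_vP)}(X_t)$, and similarly at time $0$. Codes in the wide sense therefore perform no better than policies in ${\bf\Pi}_A$.

The next lemma takes the place of the convex cell assumption.

\begin{lemma}\label{extreme}
Let $F:\Z\to[0,\infty]$ be lower semicontinuous, homogeneous, and superadditive. For every $\mu\in\Z$, the minimum of $\sum_iF(\mu_i)$ over the splits of $\mu$ is attained at $\mu_i=1_{Q^{-1}(i)}\mu$ for some quantizer $Q$.
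\end{lemma}

\begin{proof}
The splits of $\mu$ form a convex set, which is compact by Prokhorov's theorem. The objective is concave and lower semicontinuous, and we may assume that its minimum is finite. The minimizers then form a nonempty compact set which contains both endpoints of any segment whose midpoint it contains. By the lemma underlying the Krein--Milman theorem, such a set contains an extreme point of the set of splits.

Let $f_i=d\mu_i/d\mu$ at this point. For $i\ne j$ the measure $\min(f_i,f_j)\mu$ can be moved in either direction between $\mu_i$ and $\mu_j$, so it must vanish. Hence the $f_i$ are $\mu$-a.e.\ the indicators of a partition.
\end{proof}

\section{The Infinite Horizon Problem for Linear Sources}

Our first result has no hypotheses.

\begin{theorem}\label{general}
For every $A$, every noise distribution, and every $M$, there are $g\in[0,\infty]$ and $\Pi^*\in{\bf\Pi}_{WS}$ such that
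\[
J(\pi_0,\Pi)\ge g\quad\text{for all $\pi_0$ and all $\Pi\in{\bf\Pi}_A$},\qquad
D_T(\delta_x,\Pi^*)\le Tg\quad\text{for all $x$ and $T$}.
\]
In particular, $\Pi^*$ is optimal from every known initial state.
\end{theorem}

For random initial states we need the following.

\begin{assumption}\label{ass}
One of the two conditions below holds.
\begin{itemize}
\item[(S)] All eigenvalues of $A$ have modulus less than $1$, and $\E\|W_0\|^2<\infty$. In this case set $p=2$.
\item[(U)] $M>\Lambda(A)$, $\E\|W_0\|^p<\infty$ for some $p>2$, and for some $m\ge1$ the law of $\sum_{i<m}A^iW_i$ is not singular with respect to Lebesgue measure.
\end{itemize}
\end{assumption}

The last requirement in (U) holds if $W_0$ has a density. It also holds if $W_t=BZ_t$, where $Z_t$ has a density and $(A,B)$ is controllable. Under (S) define
\[
\Gamma=\sum_{t\ge0}(A^t)'A^t,\qquad \Sigma=\sum_{t\ge0}A^t\Cov(W_0)(A^t)' .
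\]
The main result is as follows.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold, and let $\pi_0$ have a finite $p$th moment.
\begin{itemize}
\item[(i)] We have $g<\infty$, and the deterministic stationary policy $\Pi^*$ is globally optimal:
\[
J(\pi_0,\Pi^*)=\inf_{\Pi\in{\bf\Pi}_A}J(\pi_0,\Pi)=g .
\]
\item[(ii)] There are finite constants $K_0$ and $K(\pi_0)$, with $K_0$ independent of $\pi_0$, such that for all $T\ge1$,
\[
g-\frac{K_0}{T}\le\frac{D_T(\pi_0)}T\le\frac{D_T(\pi_0,\Pi^*)}T\le g+\frac{K(\pi_0)}T .
\]
Under (S) one may take $K_0=\tr(\Gamma\Sigma)$ and $K(\pi_0)=\tr(\Gamma\Cov(X_0))$.
\end{itemize}
\end{theorem}

\begin{cor}\label{memory}
Assume (S), $\E W_0=0$, and $\E\|X_0\|^2<\infty$. For each $T$ there is a deterministic code of period $T$, whose encoder and decoder use only data from the current period, with average distortion at most $g+\tr(\Gamma\Sigma)/T$.
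\end{cor}

\begin{remark}
The order $1/T$ is exact. For $A=0$ and nondegenerate Gaussian noise, $g>0$ and $D_T(\delta_0)=(T-1)g$.

The rate condition is also exact, by the entropy power argument of \cite{NE}. Suppose that $A$ is not stable and that $W_0$ has a bounded density and finite variance. Project the source onto the quotient by the stable subspace, of dimension $d'\ge1$. The conditional entropy power $\mathsf N_t$ of the projected $X_t$ given $q_{[0,t-1]}$ satisfies $\mathsf N_{t+1}\ge(\Lambda(A)/M)^{2/d'}\mathsf N_t+\mathsf N_W$ with $\mathsf N_W>0$. Thus $M\le\Lambda(A)$ forces $g=\infty$. For nondegenerate Gaussian sources, Theorem~\ref{main} therefore covers every pair $(A,M)$ for which finite average distortion is possible.
\end{remark}

The global optimum can be much smaller than the one studied in \cite{GLY}.

\begin{proposition}\label{convex}
Let $d=1$ and $M=2$. For every $r$ there are $A\in(0,1)$ and a positive, bounded, Lipschitz noise density with finite variance such that $J(\pi_0,\Pi)>rg$ for every $\pi_0$ and every policy $\Pi$ whose quantizers have convex cells.
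\end{proposition}

Theorem~\ref{general} does not extend to all initial laws, and the other two conditions in (U) cannot simply be removed from Theorem~\ref{main}.

\begin{proposition}\label{limits}\mbox{}
\begin{itemize}
\item[(i)] Let $d=1$, $A=M=2$, $W_t=0$, and $\pi_0=\frac12\mathrm{Unif}[0,1]+\frac12\delta_2$. Then no policy in ${\bf\Pi}_A$ is optimal.
\item[(ii)] For $d=1$, $A=2$, and any $M$, there is a noise density with finite variance for which $g=\infty$.
\item[(iii)] There is a source with $M>\Lambda(A)$, bounded singular noise, and bounded $X_0$ for which $\inf_\Pi J(\pi_0,\Pi)>g$.
\end{itemize}
\end{proposition}

The two propositions are proved in Appendix B. The proofs of the theorems begin with the discounted problem.

\subsection{The Discounted Cost Problem}

For $\beta\in(0,1)$, let $J^\beta(\mu)$ be the infimum of $\sum_t\beta^t\E\|X_t-U_t\|^2$ over all codes for $\mu$.

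\begin{lemma}\label{disc}
The functions $J^\beta$ and $D_T$ on $\Z$ are homogeneous, superadditive, and invariant under translations of $\mu$. They satisfy $J^\beta(\mu)\ge|\mu|J^\beta(\delta_0)$ and $D_T(\mu)\ge|\mu|D_T(\delta_0)$. Moreover,
\[
J^\beta(\mu)=\inf_{\text{splits}}\sum_{i\in\M}\bigl[c(\mu_i)+\beta J^\beta(\mu_iP)\bigr].
\]
\end{lemma}

\begin{proof}
Translating $X_0$ by $z$ translates $X_t$ by the known vector $A^tz$, which gives the invariance. A fixed kernel code with a fixed decoder has cost $\int f\,d\mu$, where $f(x)$ is its cost from $\delta_x$. Thus $J^\beta$ is an infimum of linear functionals, each with $f(x)\ge J^\beta(\delta_x)=J^\beta(\delta_0)$. The same reasoning applies to $D_T$. For the last equation, note that a tree for $\mu$ consists of a split together with an arbitrary tree for each $\mu_iP$.
\end{proof}

Put $g_\beta=(1-\beta)J^\beta(\delta_0)$ and $g=\liminf_{\beta\uparrow1}g_\beta$. When $g_\beta<\infty$, the function $h_\beta(\mu)=J^\beta(\mu)-|\mu|J^\beta(\delta_0)$ is nonnegative, homogeneous, superadditive, and translation invariant. It vanishes at point masses and satisfies
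\begin{equation}\label{dcoe}
h_\beta(\mu)+g_\beta|\mu|=\inf_{\text{splits}}\sum_i\bigl[c(\mu_i)+\beta h_\beta(\mu_iP)\bigr].
\end{equation}
If $g<\infty$, fix $\beta_n\uparrow1$ with $g_{\beta_n}$ finite and $g_{\beta_n}\to g$, and define
\[
h(\mu)=\inf\Bigl\{\liminf_n h_{\beta_n}(\mu_n):\mu_n\to\mu\Bigr\},\qquad
H(\mu)=\limsup_n h_{\beta_n}(\mu).
\]
Then $0\le h\le H$ and $H(\delta_x)=0$. Both functions are homogeneous and translation invariant. A diagonal argument shows that $h$ is lower semicontinuous and that the infimum defining it is attained.

We use $h$ to construct the policy and $H$ to prove lower bounds. By \eqref{dcoe}, every split satisfies $H(\mu)+g|\mu|\le\sum_i[c(\mu_i)+H(\mu_iP)]$. Suppose a code for $\mu$ is stopped when the transmitted word enters a finite prefix-free set $\mathcal W$, and that this happens almost surely. Let $\tau$ be the length of that word. Iteration gives
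\begin{equation}\label{stop}
H(\mu)\le\E\sum_{t<\tau}\bigl(\|X_t-U_t\|^2-g\bigr)+\sum_{v\in\mathcal W}H(\mu_vP).
\end{equation}
The same inequality holds with $(h_\beta,0)$ in place of $(H,g)$.

\subsection{Proof of Theorem~\ref{general}}

Let $d_t\ge0$ be the distortion of a policy $\Pi$ at time $t$. Lemma~\ref{disc} and the Abelian inequality give
\[
g\le\limsup_{\beta\uparrow1}(1-\beta)\sum_t\beta^td_t\le J(\pi_0,\Pi).
\]
If $g=\infty$ there is nothing more to prove, so assume $g<\infty$.

We first show that $h$ is superadditive. Let $f:\R^d\to[0,1]$ be continuous. If $\mu_n\to\mu$, then $f\mu_n\to f\mu$ and $(1-f)\mu_n\to(1-f)\mu$. Superadditivity of $h_{\beta_n}$ gives
\[
h(f\mu)+h((1-f)\mu)\le h(\mu).
\]
Every Borel $f$ with values in $[0,1]$ is an $L^1(\mu)$ limit of such functions. By lower semicontinuity the inequality holds for Borel $f$, as required.

Now let $h(\mu)<\infty$. Choose $\mu_n\to\mu$ with $h_{\beta_n}(\mu_n)\to h(\mu)$ along a subsequence. Choose splits of $\mu_n$ that come within $1/n$ of the infimum in \eqref{dcoe}. They are tight, so a further subsequence converges to a split $(\mu_i)$ of $\mu$. Lower semicontinuity of $c$ and the definition of $h$ yield
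\begin{equation}\label{acoi}
\sum_i\bigl[c(\mu_i)+h(\mu_iP)\bigr]\le h(\mu)+g|\mu| .
\end{equation}
By Lemma~\ref{extreme} with $F(\nu)=c(\nu)+h(\nu P)$, some quantizer gives a split satisfying \eqref{acoi}. For probability measures $\mu$ with $h(\mu)<\infty$, let $\hat\eta(\mu)$ be such a quantizer. Define $\hat\eta$ arbitrarily elsewhere, and let $\Pi^*$ be the resulting policy. If $h(\pi_0)<\infty$, homogeneity shows that \eqref{acoi} holds at every node of its tree. Summing over the first $T$ levels and using $h\ge0$, we get
\begin{equation}\label{upper}
D_T(\pi_0,\Pi^*)\le Tg+h(\pi_0).
\end{equation}
Since $h(\delta_x)=0$, the proof is complete.\hfill$\square$

\medskip
In view of \eqref{upper} and Lemma~\ref{disc}, Theorem~\ref{main} follows once we show that
\begin{equation}\label{goal}
g<\infty,\qquad H(\pi_0)<\infty,\qquad \sup_T\bigl(Tg-D_T(\delta_0)\bigr)<\infty .
\end{equation}

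\subsection{Proof of Theorem~\ref{main} under (S)}

The decoder $U_t=\E X_t$ shows that $g\le\tr\Sigma$. Let
\[
G(\mu)=\inf_z\int(x-z)'\Gamma(x-z)\,\mu(dx),
\]
which is superadditive. We claim that $h_\beta\le G$. It suffices to consider $X_0\sim\mu$ with mean zero and finite variance. The process $Y_t=X_t-A^tX_0$ is a copy of the source started at $0$, and it is independent of $X_0$. Apply to it any kernel code for $\delta_0$, with the same decoder. Then
\[
\E\|X_t-U_t\|^2=\E\|Y_t-U_t\|^2+\E\|A^tX_0\|^2 ,
\]
which proves the claim. Hence $H(\pi_0)\le\tr(\Gamma\Cov(X_0))$.

Next apply \eqref{stop} with $\mu=\delta_0$ and $\tau=T$. The measures $\mu_vP$ add up to $\delta_0P^T$, so
\[
0\le D_T(\delta_0)-Tg+G(\delta_0P^T)\le D_T(\delta_0)-Tg+\tr(\Gamma\Sigma).
\]
This proves \eqref{goal} with the stated constants.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{memory}]
In the period beginning at time $s$, apply $\Pi^*$ and its conditional mean decoder to $Y_i=X_{s+i}-A^iX_s$, $0\le i<T$. The error in reproducing $Y_i$ has mean zero and is independent of $X_s$. The total distortion in the period is therefore at most $Tg+\E[X_s'\Gamma X_s]$, and the last term tends to $\tr(\Gamma\Sigma)$.
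\end{proof}

\subsection{Proof of Theorem~\ref{main} under (U)}

Here $M\ge2$. The letter $C$ denotes constants that depend only on $A$, $M$, $p$, and the noise law. Let $a=\max(2,\|A\|)$ and write $X_t=A^tX_0+N_t$, so that $\|N_t\|_{L^p}\le Ca^t$. Put
\[
\Phi(\mu)=|\mu|^{1-2/p}c_p(\mu)^{2/p}\le|\mu|+c_p(\mu).
\]
The following three lemmas are proved in Appendix A. The first gives the first two claims in \eqref{goal}.

\begin{lemma}\label{zoom}
We have $g<\infty$, and $H(\mu)\le C(|\mu|+\Phi(\mu))$ for all $\mu\in\Z$.
\end{lemma}

The third claim is harder. A code designed for horizon $T$ may neglect rare large errors near the end, and the second moment of its final error does not control $H$. We will remove these errors in stages at a bounded total cost. The next lemma bounds $H$ by a short-horizon distortion, with a doubly exponentially small weight on the $p$th moment.

\begin{lemma}\label{local}
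There is a constant $K\ge a^p$ such that for all integers $\ell\ge K$ and $k\ge1$, and all $\mu\in\Z$,
\[
H(\mu P^k)\le K^k\Bigl[\ell^K\bigl(|\mu|+c(\mu)+D_\ell(\mu P)\bigr)+2^{-(p-2)2^\ell}c_p(\mu)\Bigr].
\]
\end{lemma}

The last lemma lets the encoder report a large error by borrowing a single word of length $k$ from a given code.

\begin{lemma}\label{escape}
Let $R\ge1$. Let $\nu\in\Z$ be concentrated on $\{\|x-z\|\le R\}$ and $\xi\in\Z$ on its complement. Take a $k$-step code for $\nu P$ with total distortion $D$, and let $\nu_w$, $w\in\M^k$, be the last level of its tree. Then
\[
H((\nu+\xi)P)\le D-kg|\nu|+\sum_wH(\nu_wP)+\Delta,
\]
where
\[
\Delta=M^{-k}\sum_w\bigl[c(\nu_wP)+H(\nu_wP^2)\bigr]+H(\xi P^{k+2})
+Ca^{pk}\Bigl(\int\|x-z\|^2\xi(dx)+R^{2-p}|\nu|\Bigr).
\]
\end{lemma}

Set $\epsilon_T=Tg-D_T(\delta_0)$, with $\epsilon_0=0$. It suffices to bound $\epsilon:=\epsilon_T$ for those $T$ at which $\epsilon_T=\max_{t\le T}\epsilon_t$. Fix such a $T$ and a kernel code for $\delta_0$ with total distortion at most $D_T(\delta_0)+1$. Write $e_t=\|X_t-U_t\|$.

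\emph{Step 1: Large errors contribute little.} For $1\le n\le T$, the first $T-n$ steps cost at least $D_{T-n}(\delta_0)$. Hence
\begin{equation}\label{last}
\sum_{t=T-n}^{T-1}\E e_t^2\le ng+1-\epsilon_T+\epsilon_{T-n}\le ng+1 .
\end{equation}
Let $R_n=a^{pn/(p-2)}$. Given $X_{T-n}=x$ and $q_{[0,T-n-1]}$, the remaining steps form a code for $\delta_x$. Project its $i$th reproduction onto the ball of radius $R_n/4$ about $A^ix$. If the noise $N_i$ accumulated since time $T-n$ has norm at most $R_n/4$, the new error is at most $\min(e_{T-n+i},R_n/2)$. Otherwise it is at most $2\|N_i\|$. Since
\[
\sum_{i<n}\E\bigl[\|N_i\|^2;\|N_i\|>R_n/4\bigr]\le Ca^{pn}R_n^{2-p}=C,
\]
we obtain
\[
ng-\epsilon\le D_n(\delta_0)\le\sum_{t=T-n}^{T-1}\E\min(e_t^2,R_n^2/4)+C .
\]
Subtracting this from \eqref{last} gives
\begin{equation}\label{tail}
\sum_{t=T-n}^{T-1}\E[e_t^2;e_t>R_n]\le C(\epsilon+1).
\end{equation}

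\emph{Step 2: Choice of the stages.} Let $n_0$ be a large power of two, to be fixed independently of $T$. If $T<n_0$ then $\epsilon\le n_0g$, so assume $T\ge n_0$. There is one stage for each power of two $n\in[n_0,T]$, taken in decreasing order. At stage $n$ put
\[
\ell=\lceil(\log_2n)^2\rceil,\qquad k=\lceil\theta\log_2n\rceil,\qquad \theta=\frac1{2\log_2K}\le\frac12 .
\]
Then $M^{-k}\le n^{-\theta}$ and $K^k\le K\sqrt n$. For $n_0$ large we also have $\max(K,k)\le\ell\le n/8$.

Average \eqref{last} and \eqref{tail} over the $n/4$ windows that start in $[T-n,T-3n/4)$. By Markov's inequality there is $s=s_n$ in this range with
\begin{equation}\label{window}
\sum_{t=s}^{s+2\ell}\E e_t^2\le C\ell,\qquad
\sum_{t=s}^{s+2\ell}\E[e_t^2;e_t>R_n]\le\frac{C\ell(\epsilon+1)}n .
\end{equation}
The window ends before $T-n/2$, and thus before the next stage begins. Let $F_n=\{e_s>R_n\}$. We have $\Pr(F_n)\le C\ell R_n^{-2}$. Moreover,
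\[
\E[e_t^2;F_n]\le\E[e_t^2;e_t>R_n]+R_n^2\Pr(F_n),\qquad R_n^2\Pr(F_n)\le\E[e_s^2;F_n].
\]
Therefore
\begin{equation}\label{bad}
\Pr(F_n)+\sum_{t=s}^{s+2\ell}\E[e_t^2;F_n]\le\frac{C\ell^2(\epsilon+1)}n .
\end{equation}

Let $S_n$ be the event that none of the $F_{n'}$ with $n'\ge n$ occurs. At the first stage, $S_{2n}$ is the sure event. For $S\in\F_t$ and $v\in\M^{t+1}$ define
\[
\mu_v^S(dx)=\Pr(X_t\in dx,\ q_{[0,t]}=v,\ S),\qquad \Theta_t(S)=\sum_{v\in\M^{t+1}}H(\mu_v^SP).
\]
On $S\cap\{q_{[0,t]}=v\}$, the continuation of our code is a code for $\mu_v^SP$. If $s_n\le t<T$ and $S\subset S_{2n}$, then
\begin{equation}\label{moment}
\sum_{v\in\M^{t+1}}c_p(\mu_v^S)\le2^{Cn}.
\end{equation}
To see this, center at $A^{t-s_{2n}}U_{s_{2n}}$, and use $t-s_{2n}\le2n$ and $e_{s_{2n}}\le R_{2n}$ on $S$. At the first stage, center at $0$ and use $t<2n$.

\emph{Step 3: The cost of one stage.} For each $v\in\M^{s+1}$ apply Lemma~\ref{escape} with
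\[
z=\gamma_s(v),\qquad R=R_n,\qquad \nu=\mu_v^{S_n},\qquad \xi=\mu_v^{S_{2n}\cap F_n},
\]
using the next $k$ steps of our code. Summing over $v$ gives
\begin{equation}\label{stage}
\Theta_s(S_{2n})\le\sum_{t=s+1}^{s+k}\E[e_t^2-g;S_n]+\Theta_{s+k}(S_n)+\Delta_n ,
\end{equation}
where $\Delta_n$ is the sum of the terms $\Delta$.

We estimate the $H$ terms in $\Delta_n$ by Lemma~\ref{local}, bounding $c$ and $D_\ell$ by the distortions of our code. By \eqref{moment} and $2^\ell\ge n^{\log_2n}$, the sums of the terms $2^{-(p-2)2^\ell}c_p$ are at most $C/n$. The three parts of $\Delta_n$ are then bounded as follows.
\begin{itemize}
\item The first is at most $CM^{-k}\ell^{K+1}$, by \eqref{window} and $c(\nu_wP)\le a^2c(\nu_w)+C|\nu_w|$.
\item The second is at most $CK^k\ell^{K+2}(\epsilon+1)/n$, by \eqref{bad}.
\item The third is at most $CK^k\ell^2(\epsilon+1)/n$, by \eqref{bad}, $a^p\le K$, and $R_n^{2-p}=a^{-pn}$.
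\end{itemize}
Consequently,
\begin{equation}\label{delta}
\Delta_n\le C(\epsilon+1)\,n^{-\theta}(\log_2n)^{2K+4}.
\end{equation}

\emph{Step 4: Summation.} Start from $H(\delta_0)=0$. Use \eqref{stage} at each stage, and use \eqref{stop} before, between, and after the stages. With $S(t)=\bigcap_{n:\,s_n<t}F_n^c$, this gives
\[
0\le\sum_{t<T}\E[e_t^2-g;S(t)]+\sum_n\Delta_n+\Theta_{T-1}(S_{n_0}).
\]
The first sum is at most
\[
\sum_{t<T}(\E e_t^2-g)+g\sum_nn\Pr(F_n)\le1-\epsilon+C .
\]
The last term is at most $C2^{Cn_0}$, by Lemma~\ref{zoom} and \eqref{moment}. The bound \eqref{delta} is summable over powers of two, so we can fix $n_0$ such that $\sum_n\Delta_n\le(\epsilon+1)/2$. It follows that $\epsilon\le C2^{Cn_0}$. This bound does not depend on $T$, and \eqref{goal} is proved.\hfill$\square$

\section{Conclusion}

A deterministic stationary code is optimal among all zero-delay codes for every linear source with a known initial state. Under Assumption~\ref{ass}, the same code is optimal for random initial states, and knowing the horizon in advance lowers the total distortion by at most a constant. The proof of existence does not give an algorithm for finding this code. Condition (U) is sufficient but not necessary, and we have not determined the weakest moment condition under which the $O(1/T)$ bound holds for unstable sources.

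\section{Appendix A}

Throughout this appendix (U) is assumed.

\begin{proof}[Proof of Lemma~\ref{zoom}]
\emph{A contracting block code.} Let $\mu$ be a probability measure with $\Phi(\mu)=\sigma^2<\infty$. Translate it so that $\|X_0\|_{L^p}=\sigma$. We construct a partition into at most $M^n$ cells $B$, with $n$ independent of $\mu$, such that
\begin{equation}\label{contract}
\sum_B\Phi\bigl((1_B\mu)P^n\bigr)\le\tfrac12\Phi(\mu)+C_1 .
\end{equation}
If $\sigma=0$, one cell suffices. Otherwise choose an integer $L$ with $2^{(p-2)L}\ge2a^2$ and put $r_j=2^j\sigma$. Divide space into the shells $\{\|x\|\le r_0\}$ and $\{r_{j-1}<\|x\|\le r_j\}$ for $1\le j\le Ln$, together with one outer cell.

Cut shell $j$ into cells whose images under $A^n$ have diameter at most $r_j/8$. This takes at most $C\prod_i\max(1,s_i(A^n))$ cells, where the $s_i$ are the singular values. The product equals $\max_{0\le k\le d}\|(\wedge^kA)^n\|$, so its $n$th root tends to $\Lambda(A)<M$ by the spectral radius formula. We may therefore fix $n\ge3$ such that there are at most $M^n$ cells in all.

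A cell in shell $j$ contributes at most $\mu(B)(r_j^2/32+2\|N_n\|_{L^p}^2)$ to the left side of \eqref{contract}, and $r_j^2\le\sigma^2+4\|x\|^2$ on that shell. The outer cell has mass at most $2^{-pLn}$, so it contributes at most
\[
2a^{2n}2^{-(p-2)Ln}\sigma^2+2\mu(B)\|N_n\|_{L^p}^2 .
\]
Since $5/32+2^{1-n}\le1/2$, inequality \eqref{contract} follows.

Send the index of the cell of $X_0$ in $n$ steps while the decoder outputs $0$. After enlarging $C_1$, this costs at most $C_1(1+\Phi(\mu))$. Repeating the construction from each resulting conditional law gives
\[
J^\beta(\mu)\le2C_1\Phi(\mu)+\frac{C_1(1+2C_1)}{1-\beta}.
\]
Hence $\sup_\beta g_\beta<\infty$, and
\[
\kappa_\beta:=\sup\bigl\{h_\beta(\mu)-4C_1\Phi(\mu):|\mu|=1,\ \Phi(\mu)<\infty\bigr\}\in[0,\infty).
\]
It remains to bound $\kappa_\beta$ uniformly in $\beta\in[1/2,1)$. By homogeneity, $h_\beta\le\kappa_\beta|\cdot|+4C_1\Phi$. One block of the code and the $h_\beta$ version of \eqref{stop} give
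\begin{equation}\label{far}
h_\beta(\mu)-4C_1\Phi(\mu)\le\kappa_\beta+C_1+4C_1^2-C_1\Phi(\mu)\le\kappa_\beta-1
\end{equation}
whenever $\Phi(\mu)\ge b:=(1+C_1+4C_1^2)/C_1$.

\emph{Regeneration.} By (U), $\delta_0P^m\ge f(y)\,dy$ for some $f$ with bounded support, $0\le f\le1$, and $\alpha:=\int f>0$. Start from $h_\beta(\delta_0)=0$ and use nearly optimal splits in \eqref{dcoe} for $m+1$ steps. This produces measures $\lambda_v$, $v\in\M^{m+1}$, with
\[
\sum_v\lambda_v=\delta_0P^m,\qquad\sum_vh_\beta(\lambda_vP)\le C .
\]
One of them, say $\lambda$, dominates $f_1(y)\,dy$ for some $f_1$ with $0\le f_1\le f$ and $\int f_1\ge\alpha M^{-m-1}$.

Now let $\Phi(\mu)\le b$, with $\mu$ translated as before. Then $\mu P^m\ge f_2(y)\,dy$, where
\[
f_2(y)=\int_{\|x\|^2\le2b}f(y-A^mx)\,\mu(dx),\qquad 0\le f_2\le1,\qquad\int f_2\ge\alpha/2 .
\]
The function $z\mapsto\int f_2(y)f_1(y-z)\,dy$ vanishes outside a fixed ball, and its integral is at least $\alpha^2M^{-m-1}/2$. So for some $z$ the measure $\nu=f_2(y)f_1(y-z)\,dy$ has mass at least $\delta>0$, where $\delta$ does not depend on $\mu$ or $\beta$. The measure $\nu$ is dominated both by $\mu P^m$ and by a translate of $\lambda$. Monotonicity and translation invariance give $h_\beta(\nu P)\le C$.

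Send a constant symbol for $m$ steps and then use the split $(\nu,\mu P^m-\nu,0,\dots,0)$. We get
\[
h_\beta(\mu)\le C+h_\beta(\nu P)+(1-\delta)\kappa_\beta+4C_1\Phi(\mu P^{m+1})\le C+(1-\delta)\kappa_\beta .
\]
Together with \eqref{far}, this shows that $\kappa_\beta\le\max\{\kappa_\beta-1,\ C+(1-\delta)\kappa_\beta\}$. Hence $\kappa_\beta\le C/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
We may assume that $X_0\sim\mu$ is a probability law with mean zero and $c_p(\mu)<\infty$. Then $\E\|X_0\|^2=c(\mu)$ and $\E\|X_0\|^p\le2^pc_p(\mu)$. Let $\rho=2^{2^\ell}$, which exceeds $a^\ell$ for large $\ell$.

Take a code for $X_1,\dots,X_\ell$ with total distortion at most $D_\ell(\mu P)+1$. Let $\U_t$ be its set of reproduction values at time $t$, which has at most $M^t$ elements. Define
\[
\psi(x)=1+\|x\|^2+\sum_{t=1}^\ell\E\bigl[\dist(X_t,\U_t)^2\mid X_0=x\bigr].
\]
Then $\int\psi\,d\mu\le2+c(\mu)+D_\ell(\mu P)$.

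We code $X_k,X_{k+1},\dots$ by sending a word that depends only on $x=X_0$. The decoder outputs $0$, and we stop at the end of the word. Its first two symbols identify one of four cases. In the first three, the word also determines an integer $i$ and a number $r\ge\|A^ix\|$.
\begin{enumerate}
\item $\|x\|\le a^\ell$. Put $i=0$ and send the least $j\ge0$ with $\|x\|\le2^j=:r$.
\item $a^\ell<\|x\|\le\rho$, and $\dist(A^tx,\U_t)\le\|A^tx\|/2$ for some $1\le t\le\ell$. Let $i$ be the first such $t$, and let $u\in\U_i$ be nearest to $A^ix$. Send $i$, and then the index of $u$ in $i$ symbols. With $r=2\|u\|$ we have $\|A^ix\|\le r\le3\|A^ix\|$.
\item $a^\ell<\|x\|\le\rho$, and there is no such $t$. Put $i=\ell+1$ and send the least $j\ge0$ with $\|A^ix\|\le2^j=:r$. Here $j\le2^\ell+C\ell$.
\item $\|x\|>\rho$. Send nothing more.
\end{enumerate}
Using fixed-length fields, the words form a finite prefix-free set. In cases 1--3 the length $L$ of the word satisfies $i\le L\le i+C\log\ell$. We claim that in these cases
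\begin{equation}\label{charge}
\sum_{t<i}\|A^tx\|^2+r^2+a^{2i}\le C\psi(x).
\end{equation}
This is clear in case 1. In cases 2 and 3 we have $r\le1+3a\|A^{i-1}x\|$ and $a^i\le a\|x\|$. Also, for $1\le t<i$,
\[
\|A^tx\|^2\le4\dist(A^tx,\U_t)^2\le8\,\E\bigl[\dist(X_t,\U_t)^2\mid X_0=x\bigr]+Ca^{2t}.
\]
Since $\sum_{t\le\ell}a^{2t}\le C\|x\|^2$, the claim follows.

Apply \eqref{stop} and Lemma~\ref{zoom}. Given a word in cases 1--3, the $L^p$ norm of $X_{k+L}$ is at most $a^{k+L-i}r+Ca^{k+L}$. For $t\ge i$ we also have $\|A^tx\|\le a^{t-i}r$. By \eqref{charge}, the distortion and the terminal value of $H$ in these cases add up to at most $Ca^{2k}\ell^C\int\psi\,d\mu$. With $B=\{\|x\|>\rho\}$, case 4 contributes at most
\[
Ca^{2k}\mu(B)^{1-2/p}\Bigl(\int_B\|x\|^p\,d\mu\Bigr)^{2/p}\le Ca^{2k}\rho^{2-p}\,\E\|X_0\|^p .
\]
The lemma follows on taking $K$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{escape}]
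Take $z=0$ and $X_0\sim\nu+\xi$, and start transmitting at time $1$. Let $w^*$ minimize $c(\nu_wP)+H(\nu_wP^2)$ over $w\in\M^k$. The minimum is at most the average, which is the first term of $\Delta$. If $\|X_0\|\le R$, use the kernel version of the given code. Otherwise send $w^*$. Use the given decoder, with its outputs projected onto the ball of radius $\rho=2a^kR$ about $0$.

Suppose $\|X_0\|\le R$. The projection does not increase the error at time $t\le k$ unless $\|X_t\|>\rho$. In that event $\|N_t\|>\rho/2$, and the error is at most $4\|N_t\|$. The total increase is therefore at most $Ca^{pk}R^{2-p}|\nu|$. On $\{\|X_0\|>R\}$, the distortion over the $k$ steps is at most
\[
Cka^{2k}\int\|x\|^2\,d\xi\le Ca^{pk}\int\|x\|^2\,d\xi .
\]

Stop after $k$ symbols unless the word is $w^*$. In that case send one more symbol, which separates $\nu_{w^*}P$ from $\xi P^{k+1}$, and then stop. This last step costs $c(\nu_{w^*}P)+c(\xi P^{k+1})$, and $c(\xi P^{k+1})\le Ca^{2k}\int\|x\|^2d\xi$. It leaves the measures $\nu_{w^*}P^2$ and $\xi P^{k+2}$. Now apply \eqref{stop}, using $\tau\ge k$ and $H(\nu_{w^*}P)\ge0$.
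\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Proposition~\ref{convex}]
Fix $n$ and choose $A\in(0,1)$ with $A^{2n}\ge1/2$. Let $W_t=B_t+\varepsilon Z_t$, where $Z_t$ is standard normal and independent of the jump $B_t$. The jump equals $-1$ with probability $\varepsilon$, equals $+1$ with probability $\varepsilon/n^2$, and is $0$ otherwise. We let $\varepsilon\to0$.

\emph{Arbitrary cells.} Start from $X_0=0$. Send $1$ until the first jump appears in the state, then send $2$, and then send the sign of that jump. The decoder outputs $0$ before the jump, $-1$ at the jump, and afterwards $\pm A,\pm A^2,\dots$ according to the sign. Two or more jumps occur with probability $O(\varepsilon^2)$, so for fixed $T$,
\[
D_T(\delta_0)\le4T\varepsilon/n^2+O(\varepsilon^2).
\]
Also $\tr(\Gamma\Sigma)=O(\varepsilon)$. Theorem~\ref{main}(ii), with $T$ large and then $\varepsilon$ small, gives $g\le5\varepsilon/n^2$.

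\emph{Convex cells.} We claim that for small $\varepsilon$, every code with interval cells has total distortion at least $\varepsilon/4$ on $X_1,\dots,X_n$ when $X_0=0$. Suppose this fails along a sequence $\varepsilon\to0$. Independently of the jumps, the Gaussian part of each $X_t$ is $o(1)$ with probability $1-o(1)$. We show by induction that one word is sent with probability $1-o(1)$. We also show that at each step along this word the chosen cell contains $[1/2,\infty)$ and has reproduction value $o(1)$.

Consider the step following such a word. One of the two cells is used with probability at least $1/2-o(1)$. It must contain a point that is $o(1)$ and have reproduction value $o(1)$. A first jump to $-1$ occurs at this step with probability $\varepsilon(1-o(1))$. Since the distortion is below $\varepsilon/4$, the other cell must contain a point $-1+o(1)$, and its reproduction value must be bounded away from $0$. That cell therefore has probability $o(1)$. Both cells are intervals, so the first contains $[1/2,\infty)$. This completes the induction.

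A single positive jump keeps the state above $2^{-1/2}-o(1)$ until time $n$. It thus follows the same word and costs at least $1/2-o(1)$ at each remaining step. The total distortion is at least
\[
(1-o(1))\,\frac{\varepsilon}{n^2}\cdot\frac{n(n+1)}4 ,
\]
which exceeds $\varepsilon/4$ for small $\varepsilon$. This contradiction proves the claim.

Finally, condition on the past at the start of each block of $n$ steps. By translation invariance, every policy with convex cells has $J(\pi_0,\Pi)\ge\varepsilon/(4n)$. Since $g\le5\varepsilon/n^2$, it suffices to take $n>20r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limits}]
(i) Reserve one word of length $k$ for the atom, divide $[0,1]$ evenly among the other words, and bisect from then on. This gives $J=\frac1{96}(1-2^{-k})^{-2}$, so the infimum is at most $1/96$.

Now let $\Pi$ have $J<\infty$. The estimate $2^{-t}U_t$ of $X_0$ then has mean squared error $O(t4^{-t})$. For large $k$, some word $v$ of length $k$ therefore gives an estimate of at least $3/2$. Given $X_0\in[0,1]$, this word has probability $m=O(k4^{-k})$. The rest of the uniform part is a measure of mass $1-m$ dominated by Lebesgue measure. At time $t\ge k$ it is served by at most $N=(1-2^{-k})2^{t+1}$ estimates. Its squared error is at least $(1-m)^3/(12N^2)$, because the points within distance $s$ of an estimate have Lebesgue measure at most $2Ns$. Thus, for large $k$,
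\[
J(\pi_0,\Pi)\ge\frac{(1-m)^3}{96(1-2^{-k})^2}>\frac1{96}.
\]

(ii) Choose $\eta>0$ with $M^\eta<4$. Let $W_t=Z_t+B_t$, where $Z_t$ is standard normal and $B_t$ is independent of it, with $\Pr(B_t=2^j)$ proportional to $4^{-j}j^{-1-\eta}$ for $j\ge1$. The variance is finite. Let $X_0=0$ and condition on all noise terms except $B_0$, so that $X_t$ is $2^{t-1}B_0$ plus a constant. Each of the $M^{t+1}$ reproduction values is at distance less than $2^{t-1}2^j/4$ from the $j$th possible state for at most one $j$. The distortion at time $t$ is therefore at least a constant multiple of
\[
4^t\sum_{j>M^{t+1}}j^{-1-\eta},
\]
which tends to infinity. By Theorem~\ref{general}, $g=\infty$.

(iii) Let $A=\mathrm{diag}(2,0)$, $M=3$, and $W_t=(0,B_t)$ with $B_t$ uniform on $\{0,1,2\}$. From a known initial state the source can be sent without error, so $g=0$. Now let $X_0=(V,0)$ with $V$ uniform on $[0,1]$, and suppose $D=J(\pi_0,\Pi)<\infty$. The distortion at time $T-1$ is $O(T)$, so $I(V;q_{[0,T-1]})\ge T\log2-o(T)$. By independence of $V$ and the $B_t$,
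\[
T\log3\ge I(V;q_{[0,T-1]})+\sum_{t=1}^{T-1}I(B_{t-1};U_t).
\]
The rate-distortion function $R_B$ of $B_0$ is convex, continuous, and nonincreasing, so $R_B(D)\le\log(3/2)$. Since $R_B(0)=\log3$, the distortion $D$ is at least a positive constant that does not depend on $\Pi$.
\end{proof}

\end{document}
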